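\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathscr S^{N-1}}
\newcommand{\dH}{\,\mathscr H_{N-1}(dx)}

\begin{document}

\title[Isoperimetric inequalities with power weights]
{A short proof of some isoperimetric inequalities on $\R^N$ with power weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvino, Brock, Chiacchio, Mercaldo and Posteraro gave four conditions on $k$
and $l$ under which centered balls minimize the perimeter with weight $|x|^k$
for given volume with weight $|x|^l$. We give a short proof of their theorem
in all four cases. It rests on one comparison lemma, which comes from a
pointwise inequality on the boundary and an inequality in one variable along
rays. No rearrangements are used, and no existence or regularity theory for
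minimizers.

\medskip\noindent
{\sl Key words:} isoperimetric inequality, power weights, radial projection

\noindent
{\sl Mathematics Subject Classification:} 51M16, 49Q20
\end{abstract}
\maketitle

\section{Introduction}

Isoperimetric problems in which perimeter and volume are weighted by different
powers of $|x|$ have been studied by many authors, see for example
\cite{ABCMP}, \cite{BBMP}, \cite{ChiHo}, \cite{C}, \cite{DHHT}, \cite{FLZ},
\cite{Howe}, \cite{McG}. The basic question is the following.
\medskip

{\sl For which $k,l\in\R$ does a centered ball give the least value of
$\int_{\partial\Omega}|x|^k\dH$ when $\int_\Omega|x|^l\,dx$ is prescribed?}
\medskip

Positive answers lead to weighted P\'olya--Szeg\H o principles and to best
constants in Caffarelli--Kohn--Nirenberg inequalities, see
\cite[Section 8]{ABCMP}.

We call $\Omega\subset\R^N$ {\sl smooth} if it is nonempty, open and bounded,
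and $\partial\Omega$ is a $C^1$ hypersurface (a finite set if $N=1$). The
volume of the unit ball is denoted by $\omega_N$. Our purpose is to give a
simple proof of the main result of \cite{ABCMP}.

\begin{theorem}\label{main}
Let $k,l\in\R$ with $l+N>0$ be in one of the following ranges:

\noindent{\bf (i)} $N\ge1$ and $l+1\le k$;

\noindent{\bf (ii)} $N\ge2$, $k\le l+1$ and $l\frac{N-1}{N}\le k\le0$;

\noindent{\bf (iii)} $N\ge3$, $0\le k\le l+1$ and
\begin{equation}\label{cond3}
\frac1{l+N}\ge\frac1{k+N-1}-\frac{(N-1)^2}{N(k+N-1)^3};
\end{equation}

\noindent{\bf (iv)} $N=2$, $k\le l+1$, and either $l\le0\le k\le\frac13$, or
\begin{equation}\label{cond4}
k\ge\frac13\quad\text{and}\quad
\frac1{l+2}\ge\frac1{k+1}-\frac{16}{27(k+1)^3}.
\end{equation}
Then every smooth set $\Omega\subset\R^N$ satisfies
\begin{equation}\label{mainineq}
\int_{\partial\Omega}|x|^k\dH\ \ge\ C^{rad}_{k,l,N}
\left(\int_\Omega|x|^l\,dx\right)^{\frac{k+N-1}{l+N}},
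\end{equation}
with $C^{rad}_{k,l,N}:=(N\omega_N)^{\frac{l-k+1}{l+N}}(l+N)^{\frac{k+N-1}{l+N}}$.
Centered balls give equality.
\end{theorem}

We first recall the earlier proofs. Case {\bf (i)} is due to Howe \cite{Howe}
and case {\bf (ii)} to Chiba and Horiuchi \cite{ChiHo}. Cases {\bf (iii)} and
{\bf (iv)} are proved in \cite{ABCMP}. There one passes from sets to
functions, changes the radial variable, and interpolates between the full
gradient and the radial derivative. The resulting quotient is estimated by
means of the starshaped rearrangement, a weighted P\'olya--Szeg\H o principle
of Landes, and the inequalities of Hardy and Hardy--Littlewood. One then
returns to sets by approximation, and concludes with H\"older's inequality and
the classical isoperimetric inequality. For {\bf (iv)} this is carried out a
second time, with a theorem of Csat\'o \cite{C} in place of the classical
inequality.

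For $N\ge2$ and $k\ge0$, the optimal range $l+1\le k+\frac{N-1}{k+N-1}$ has
since been obtained by McGillivray \cite{McG} ($N=2$) and by Fan, Li and Zhang
\cite{FLZ} ($N\ge3$). Both proofs require existence and regularity of
minimizers, spherical symmetrization, and a detailed study of the
Euler--Lagrange equation. We do not treat that larger range.

Our proof works with the set $\Omega$ throughout. We keep from
\cite[Section 5]{ABCMP} the idea of interpolating, the choice of the exponents
with which one compares, and the change of variables, which appears earlier in
\cite{H}, \cite{DHHT} and \cite{ChiHo}. The new point is to interpolate
additively, at each point of $\partial\Omega$, after a suitable dilation. What
remains to be proved is then additive over the rays through the origin, and on
each ray it follows from the inequality between the arithmetic and geometric
means. This replaces all the rearrangement and functional inequalities above.
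It yields a single statement, Lemma \ref{compare}, which serves for
{\bf (ii)}, {\bf (iii)} and {\bf (iv)} alike. We also include a proof of
Csat\'o's inequality. Thus the only results taken for granted are the area
formula, the classical isoperimetric inequality and, for {\bf (iv)}, textbook
complex analysis.

Section 2 contains the notation and two applications of the area formula. In
Section 3 we prove the comparison lemma, and then the four cases of
Theorem \ref{main}.

\section{Notation and preliminary results}

For $a,b>0$ and a smooth set $\Omega\subset\R^N$ we put
$$
P_a(\Omega):=\frac1{N\omega_N}\int_{\partial\Omega}|x|^{a+1-N}\dH,
\qquad
V_b(\Omega):=\frac b{N\omega_N}\int_\Omega|x|^{b-N}\,dx .
$$
Under dilations these are homogeneous of degrees $a$ and $b$. For the centered
ball of radius $R$ they equal $R^a$ and $R^b$. We call the pair $(a,b)$
{\sl isoperimetric} if
\begin{equation}\label{iso}
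P_a(\Omega)\ge V_b(\Omega)^{a/b}\quad\text{for all smooth }\Omega\subset\R^N.
\end{equation}
For $N\ge2$ the classical isoperimetric inequality \cite[Theorem 14.1]{Maggi}
says that $(N-1,N)$ is isoperimetric.

It is enough to check \eqref{iso} when $0\notin\partial\Omega$. Indeed,
$\partial\Omega$ has no interior points, and $P_a(\Omega+z)$ and
$V_b(\Omega+z)$ are continuous in $z\in\R^N$. For a singular weight,
continuity holds because the region $|x|<\delta$ contributes $O(\delta^a)$,
respectively $O(\delta^b)$, uniformly in $z$.

Let $d\theta$ be the uniform {\sl probability} measure on the unit sphere
$\Sph$. For $\theta\in\Sph$ we set
$$
\Omega_\theta:=\{r>0:\ r\theta\in\Omega\},\qquad
\rho(\theta):=\sup\Omega_\theta\qquad(\sup\emptyset:=0).
$$
The function $\rho$ is lower semicontinuous. In polar coordinates,
\begin{equation}\label{polar}
V_b(\Omega)=\int_{\Sph}\int_{\Omega_\theta}b\,r^{b-1}\,dr\,d\theta .
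\end{equation}
Finally, for $x\in\partial\Omega\setminus\{0\}$ let $\nu(x)$ be a unit normal
and
$$
s=s(x):=\frac{|x\cdot\nu(x)|}{|x|}\in[0,1].
$$

\begin{lemma}\label{project}
For every smooth set $\Omega$ and every $a>0$,
$$
\int_{\Sph}\rho^a\,d\theta\le
\frac1{N\omega_N}\int_{\partial\Omega}|x|^{a+1-N}\,s\dH .
$$
\end{lemma}

\begin{proof}
The map $x\mapsto x/|x|$ from $\partial\Omega\setminus\{0\}$ to $\Sph$ has
Jacobian $|x|^{1-N}s$. By the area formula, the right-hand side equals
$$
\int_{\Sph}\ \sum_{r>0,\ r\theta\in\partial\Omega}r^a\ d\theta
$$
(for $N=1$ this is immediate). If $\rho(\theta)>0$, then
$\rho(\theta)\theta\in\partial\Omega$, so $\rho(\theta)^a$ is one of the terms
of the sum.
\end{proof}

\begin{lemma}\label{change}
Let $N\ge2$, $a,b,\gamma>0$ and $T(r\theta):=r^\gamma\theta$. If $\Omega$ is
smooth and $0\notin\partial\Omega$, then $T\Omega$ is smooth,
$V_b(T\Omega)=V_{\gamma b}(\Omega)$, and
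$$
P_a(T\Omega)=\frac1{N\omega_N}\int_{\partial\Omega}
|x|^{\gamma a+1-N}\sqrt{s^2+\gamma^2(1-s^2)}\dH .
$$
\end{lemma}

\begin{proof}
The map $T$ is a homeomorphism of $\R^N$ and a diffeomorphism of
$\R^N\setminus\{0\}$, so $T\Omega$ is smooth. The formula for the volume
follows from \eqref{polar}. The differential $DT(x)$ multiplies $x$ by
$\gamma|x|^{\gamma-1}$ and vectors orthogonal to $x$ by $|x|^{\gamma-1}$.
Hence the Jacobian of $T$ on $\partial\Omega$ is
$$
\det(DT)\,\bigl|(DT)^{-1}\nu\bigr|
=|x|^{(\gamma-1)(N-1)}\sqrt{s^2+\gamma^2(1-s^2)} .
$$
It remains to multiply by $|Tx|^{a+1-N}=|x|^{\gamma(a+1-N)}$ and integrate.
\end{proof}

\section{Main results}

The following lemma is the core of the proof.

\begin{lemma}\label{compare}
Let $N\ge2$, $0<a_0<b_0$ and $0<a<b$. If $(a_0,b_0)$ is isoperimetric and
\begin{equation}\label{t}
t:=\frac{1-a/b}{1-a_0/b_0}\le\min\Bigl\{1,\ \frac{a_0^2}{a^2}\Bigr\},
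\end{equation}
then $(a,b)$ is isoperimetric.
\end{lemma}

\begin{proof}
Put $\gamma:=a/a_0$ and $c:=\gamma b_0$. Since $a/c=a_0/b_0$, we have
\begin{equation}\label{relations}
0<t\le1,\qquad t\gamma^2\le1,\qquad
\frac1b=\frac tc+\frac{1-t}a,\qquad b\le c .
\end{equation}
Let $\Omega$ be smooth with $0\notin\partial\Omega$, and let $T$ be as in
Lemma \ref{change}. After a dilation we may assume that
$V_c(\Omega)=V_{b_0}(T\Omega)=1$. Then $P_{a_0}(T\Omega)\ge1$ by hypothesis.

Since the square root is concave, we have on $\partial\Omega$
$$
t\sqrt{s^2+\gamma^2(1-s^2)}+(1-t)s\le\sqrt{s^2+t\gamma^2(1-s^2)}\le1 .
$$
We multiply by $|x|^{a+1-N}/(N\omega_N)$ and integrate. By Lemmas
\ref{project} and \ref{change},
\begin{equation}\label{boundary}
P_a(\Omega)\ge t+(1-t)\int_{\Sph}\rho^a\,d\theta .
\end{equation}

Next we consider a single ray. By \eqref{relations}, the weights $tb/c$ and
$(1-t)b/a$ have sum $1$, and the corresponding geometric mean of $r^c$ and
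$r^a$ is $r^b$. It does not exceed the arithmetic mean, that is,
$$
\varphi(r):=\frac ab\,r^b-\frac{ta}c\,r^c\le(1-t)\,r^a\qquad(r\ge0).
$$
In $\varphi'(r)=a\,r^{b-1}(1-t\,r^{c-b})$ the last factor is non-increasing.
So the part of $(0,\rho(\theta))$ on which $\varphi'>0$ is an interval $(0,m)$
with $0\le m\le\rho(\theta)$. Since $\Omega_\theta\subset(0,\rho(\theta))$,
$$
\int_{\Omega_\theta}\varphi'(r)\,dr\le\int_0^m\varphi'(r)\,dr
=\varphi(m)\le(1-t)\,\rho(\theta)^a .
$$
Integrating in $\theta$, and using \eqref{polar} and $V_c(\Omega)=1$, we get
\begin{equation}\label{rays}
\frac ab\,V_b(\Omega)-\frac{ta}c\le(1-t)\int_{\Sph}\rho^a\,d\theta .
\end{equation}

As $t(1-a/c)=1-a/b$, inequalities \eqref{boundary} and \eqref{rays} give
$$
P_a(\Omega)\ge1-\frac ab+\frac ab\,V_b(\Omega)\ge V_b(\Omega)^{a/b},
$$
where the last step is again the inequality of the means.
\end{proof}

We turn to Theorem \ref{main}, and set from now on
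$$
a:=k+N-1,\qquad b:=l+N>0 .
$$
In every case $a>0$: we have $a\ge b$ in {\bf (i)}, $a\ge\frac{N-1}N\,b$ in
{\bf (ii)}, and $a\ge1$ in {\bf (iii)} and {\bf (iv)}. After division by
$N\omega_N$, inequality \eqref{mainineq} reads
$P_a(\Omega)\ge V_b(\Omega)^{a/b}$. Thus centered balls give equality, and we
have to show that $(a,b)$ is isoperimetric.

\subsection{Proof of Theorem \ref{main}, case (i)}
Here $a\ge b$, and a known argument applies (compare \cite{BBMP}, \cite{DHHT},
\cite{Howe}). By Lemma \ref{project}, Jensen's inequality and \eqref{polar},
$$
P_a(\Omega)\ge\int_{\Sph}\rho^a\,d\theta
\ge\left(\int_{\Sph}\rho^b\,d\theta\right)^{a/b}\ge V_b(\Omega)^{a/b}.
$$
In the other cases we may therefore assume $a<b$. \qed

\subsection{Proof of Theorem \ref{main}, cases (ii) and (iii)}
We apply Lemma \ref{compare} with the classical pair $(a_0,b_0)=(N-1,N)$, so
that $t=N(1-a/b)$.

In case {\bf (ii)} we have $a\le a_0$, and $a\ge\frac{N-1}N\,b$ means $t\le1$.
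In case {\bf (iii)} we have $a\ge a_0$, and \eqref{cond3}, multiplied by $Na$,
means $t\le a_0^2/a^2$. So \eqref{t} holds in both cases. \qed

\subsection{Proof of Theorem \ref{main}, case (iv)}
In the plane there are further pairs to start from. The next lemma, and its
proof by the exterior conformal map, are due to Csat\'o \cite{C}. He first
assumes $0\in\Omega$, and reduces the general case to this one by a geometric
construction. We use a subharmonic function where he uses a holomorphic one,
which makes that reduction unnecessary.

\begin{lemma}\label{plane}
If $N=2$ and $1\le a\le2$, then $(a,2)$ is isoperimetric.
\end{lemma}

\begin{proof}
First let $\Omega\subset\mathbb C$ be the interior of a $C^1$ Jordan curve.
Approximating a regular parametrization in $C^1$ by trigonometric polynomials,
we may assume that the curve is analytic. By the Riemann mapping theorem and
reflection (see \cite[Section 3.1]{Pom}), there is a conformal map
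$$
f(z)=\lambda z+\sum_{n\ge0}\lambda_nz^{-n}
$$
of $\{|z|>1\}$ onto $\mathbb C\setminus\overline\Omega$, and it extends
conformally across $|z|=1$. Green's formula gives the area theorem,
$$
V_2(\Omega)=\frac1{2\pi i}\int_{|z|=1}\overline f\,f'\,dz
=|\lambda|^2-\sum_{n\ge1}n|\lambda_n|^2\le|\lambda|^2 .
$$
The functions $g(w):=wf(1/w)$ and $h(w):=f'(1/w)$ are holomorphic near the
closed unit disc, with $g(0)=h(0)=\lambda$. Since $a\ge1$, the function
$|g|^{a-1}|h|$ has a subharmonic logarithm, whether or not $g$ has a zero.
Hence it is subharmonic, and
$$
P_a(\Omega)=\frac1{2\pi}\int_{|w|=1}|g|^{a-1}|h|\,|dw|
\ge|\lambda|^a\ge V_2(\Omega)^{a/2}.
$$

The boundary of a general smooth set $\Omega$ consists of finitely many
disjoint $C^1$ Jordan curves, and their interiors $D_j$ cover $\Omega$. Since
$a\le2$,
$$
P_a(\Omega)=\sum_jP_a(D_j)\ge\sum_jV_2(D_j)^{a/2}
\ge\Bigl(\sum_jV_2(D_j)\Bigr)^{a/2}\ge V_2(\Omega)^{a/2}.
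$$
This proves the lemma.
\end{proof}

Now assume {\bf (iv)}, so that $a=k+1\ge1$. We apply Lemma \ref{compare} with
$a_0=\min\{a,\frac43\}$ and $b_0=2$. This pair is isoperimetric by
Lemma \ref{plane}.

If $l\le0\le k\le\frac13$, then $a_0=a$ and $b\le b_0$, so that
$t\le1=a_0^2/a^2$. If \eqref{cond4} holds, then $a_0=\frac43\le a$ and
$t=3(1-a/b)$. The second inequality in \eqref{cond4}, multiplied by $3a$,
gives
$$
t\le\frac{16}{9a^2}=\frac{a_0^2}{a^2}\le1 .
$$
So \eqref{t} holds in both cases, and the proof of Theorem \ref{main} is
complete. \qed

\end{document}
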